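\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ent}{Ent}
\begin{document}

\title{The stable range for finite group actions on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Actions of a finite group $G$ on closed surfaces are known to be classified by homological invariants once the genus of the quotient is sufficiently large. We determine the worst-case size of this threshold up to a constant factor. Quotient genus $18\log_2|G|+4$ suffices for every finite group and all branching data, while elementary abelian $2$-groups require $\log_2|G|$.
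\end{abstract}

\section{Introduction}

Let $S$ be a closed oriented surface of genus $\sigma\geq2$ and $\mathcal{M}_\sigma$ its mapping class group. A conjugacy class of finite subgroups $G\leq\mathcal{M}_\sigma$ is the same thing as a topological type of branched cover $S\rightarrow S/G$. When the genus $\rho$ of $S/G$ is large enough, these types are classified by the monodromy at the branch points and an invariant derived from $H_2(G;\mathbb{Z})$. This was proved for free actions by Livingston \cite{Li1} and Dunfield and Thurston \cite{DT}, and in general by Catanese, L\"{o}nne and Perroni \cite{CLP}; see also \cite{Sa}. These proofs give no bound for the genus at which the classification begins. The best general range that we know of is linear in $|G|$, and comes from Putman's work on homological stability \cite{P2}. We show that the correct order of magnitude is $\log|G|$.

The results fall into three parts. Theorem \ref{th-handle} says that every $G$-cover with $\rho\geq9\log_2|G|+2$ is trivial over some handle of the quotient. Theorem \ref{th-cancel} shows that at twice this genus the result of removing such a handle does not depend on the handle chosen. Together they give the main result, Theorem \ref{th-main}: the homological classification holds whenever
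\[
\rho\geq18\log_2|G|+4,
\]
whatever the branching. Example \ref{ex-sharp} shows that no bound smaller than $\log_2|G|$ can hold for all groups.

Our bound need not be close to the truth for an individual group. In particular, for simple groups one hopes for a threshold independent of the group (see \cite{DT} and \cite{Lu}), and we do not prove this. Nor do we treat the companion problem in which $\rho$ is fixed and the number of branch points grows.

There are several reasons to want a small threshold. The topological types index the connected components of the moduli spaces of curves with a $G$-action, so Theorem \ref{th-main} counts these components in an explicit range. Trivial handles are also the hypothesis of Looijenga's arithmeticity theorem for the action of mapping classes on the homology of a cover \cite{Lo}, which can now be applied to every cover whose group is of less than a certain exponential order in $\rho$. Finally, Livingston \cite{Li2} asked for the least order of a finite quotient of a surface group with no essential simple loop in its kernel. We obtain an exponential lower bound. These applications are in Section \ref{Sec-Examples}.

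We start from the method of Broughton and Wootton \cite{BW} for abelian groups. They separate a generating vector into a hyperbolic and an elliptic part, reduce the hyperbolic part by a short list of moves until the surplus handles are trivial, and distinguish the resulting vectors by a cup product. (For earlier homological classifications see Edmonds \cite{E}.) We follow this plan with three of their moves. Their reduction is linear algebra, which is not available for general $G$. In its place we choose a vector at random from the finite orbit and use entropy where they use dimension. The principle that a small increment of entropy forces near invariance is familiar from random walks \cite{KV}, and the choice of a scale with small increment resembles the argument of \cite{T}. For free groups a logarithmic bound is elementary \cite{Pak}, and we use that argument in the proof of Theorem \ref{th-handle}. The cancellation argument of Section \ref{Sec-Stable} adapts Putman's \cite{P1,P2}. The principal new step is Proposition \ref{pr-loop}.

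\section{Reduction to calculations with generating vectors}

Throughout, $G$ is a finite group, logarithms are to base $2$, and
\[
\ell=\log|G|,\qquad [a,b]=aba^{-1}b^{-1}.
\]

\subsection{Actions and covers}

By a \emph{$G$-cover} we mean a closed connected oriented surface $S$ with an effective orientation-preserving action of $G$. Write $T=S/G$, let $\rho$ be its genus, and let $T^{o}$ be the complement of the branch points. The monodromy $\eta:\pi_1(T^{o})\rightarrow G$ sends a standard system of generators to a \emph{generating vector}
\[
(a_1,b_1,\ldots,a_\rho,b_\rho,c_1,\ldots,c_r),\qquad
\prod_{i=1}^{\rho}[a_i,b_i]\prod_{j=1}^{r}c_j=1 .
\]
The pairs $(a_i,b_i)$ form its hyperbolic part and the $c_j\neq1$ its elliptic part. The unordered list $\mathcal{C}$ of the conjugacy classes of the $c_j$ is the \emph{branch type}. It is empty for a free action.

Two $G$-covers are \emph{equivalent} if there is an equivariant orientation-preserving homeomorphism between them. Let $\mathcal{E}_\rho(G,\mathcal{C})$ be the finite set of equivalence classes with given $\rho$ and $\mathcal{C}$. The conjugacy classes of subgroups of $\mathcal{M}_\sigma$ isomorphic to $G$ correspond to the $\aut(G)$-orbits on the union of those sets $\mathcal{E}_\rho(G,\mathcal{C})$ for which $S$ has genus $\sigma$; see \cite[Section 2]{BW}.

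\subsection{Stabilization and homological invariants}

Remove a disc from $T^{o}$, glue in a one-holed torus, and extend the cover trivially over it. Any two discs in $T^{o}$ are isotopic, and isotopies lift to the cover. We therefore get a well-defined \emph{stabilization} map
\[
\mathrm{st}:\mathcal{E}_\rho(G,\mathcal{C})\rightarrow\mathcal{E}_{\rho+1}(G,\mathcal{C}).
\]

A pair of commuting elements of $G$ defines a homomorphism $\mathbb{Z}^2\rightarrow G$, and so a class in $H_2(G;\mathbb{Z})$. Let $H_2(G)_{\mathcal{C}}$ be the quotient of $H_2(G;\mathbb{Z})$ by the classes of all commuting pairs whose first member lies in a class of $\mathcal{C}$. Call $\mathcal{C}$ \emph{admissible} if the product of its members is trivial in $G/[G,G]$. This is necessary for a cover of type $\mathcal{C}$ to exist. We quote the stable classification in the following form.

\begin{theorem}[\cite{Li1,DT,CLP,Sa}]\label{th-known}
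Let $\mathcal{C}$ be admissible. For all sufficiently large $\rho$ the set $\mathcal{E}_\rho(G,\mathcal{C})$ has exactly $|H_2(G)_{\mathcal{C}}|$ elements. For empty $\mathcal{C}$ and sufficiently large $\rho$, the map $\eta\mapsto\eta_*[T]$ is a bijection from this set onto $H_2(G;\mathbb{Z})$.
\end{theorem}

The class $\eta_*[T]$ is unchanged by stabilization. It plays the role of the cup product invariant of \cite{BW}.

\subsection{Moves on the hyperbolic part}

Let $\Sigma_n$ be a surface of genus $n$ with one boundary component. Its fundamental group is free on generators $\alpha_1,\beta_1,\ldots,\alpha_n,\beta_n$, and its mapping class group $M_n$ is the group of automorphisms fixing the boundary word $\prod[\alpha_i,\beta_i]$ (see \cite{ZVC}). A homomorphism $\pi_1(\Sigma_n)\rightarrow G$ is a tuple $(a_1,b_1,\ldots,a_n,b_n)$, which we call a \emph{vector of length $n$}. It need not generate $G$ or satisfy any relation. The pairs $(a_i,b_i)$ are its \emph{handles}. Two vectors are \emph{equivalent} if they lie in one $M_n$-orbit.

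For an interval $I\subseteq\{1,\ldots,n\}$, write $X_I$ for the block of handles of a vector $X$ indexed by $I$. The subgroup $M_I\cong M_{|I|}$ of $M_n$ acts on this block and fixes the other handles.

We need three of the moves of \cite[Section 2.3]{BW}. The first acts on one handle and the others on two adjacent handles.
\[
\begin{tabular}{|c|c|l|}\hline
move & argument & image\\\hline
$\mathfrak{R}$ & $(a,b)$ & $(aba^{-1},\ a^{-1})$\\\hline
$\mathfrak{S}$ & $(a,b,c,d)$ & $(\delta c\delta^{-1},\ \delta d\delta^{-1},\ a,\ b)$, where $\delta=[a,b]$\\\hline
$\mathfrak{Z}$ & $(a,b,c,d)$ & $(ac,\ c^{-1}bc,\ c^{-1}bcb^{-1}c,\ db^{-1}c)$\\\hline
\end{tabular}
\]
Each is an invertible substitution preserving the product of the commutators, and so comes from $M_n$. Note that $\mathfrak{S}$ moves a handle unchanged one place to the right, and $\mathfrak{S}^{-1}$ moves one unchanged to the left.

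\begin{lemma}\label{lm-law}
Let $X=(a_1,b_1,\ldots,a_n,b_n)$ be uniformly distributed on an $M_n$-orbit.
\begin{enumerate}
\item The distribution of $X_I$ depends only on $|I|$. In particular all the $a_i$ have the same distribution.
\item For $i<n$, the elements $a_ia_{i+1}$ and $a_{i+1}^{-1}a_ia_{i+1}$ also have this distribution.
\end{enumerate}
\end{lemma}

\begin{proof}
Every move permutes the orbit, so it preserves the distribution of $X$. A sequence of moves $\mathfrak{S}$ shifts a block unchanged one place to the right, which gives the first statement. The move $\mathfrak{Z}$ puts $a_ia_{i+1}$ in the place of $a_i$. The move $\mathfrak{R}$ on the $i$th handle puts $a_i^{-1}$ in the place of $b_i$, and if it is followed by $\mathfrak{Z}$ this entry becomes $a_{i+1}^{-1}a_i^{-1}a_{i+1}$. Hence these two elements are both distributed as $b_i$. Taking inverses finishes the proof.
\end{proof}

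For a vector $u$ of length $s$, we let $\mu_u$ denote the distribution of $a_1$ in a uniformly chosen vector equivalent to $u$. It is a probability measure on $G$ depending only on the orbit of $u$.

\section{The hyperbolic part}

In this section we show that every sufficiently long vector is equivalent to one with a handle $(1,1)$. Most of the work goes into making a single entry trivial.

\subsection{Entropy}

For probability measures $P,Q$ on $G$ put
\[
\Ent(P)=-\sum_t P(t)\log P(t),\qquad D(P\|Q)=\sum_tP(t)\log\frac{P(t)}{Q(t)} .
\]
Then $0\leq\Ent(P)\leq\ell$ and $D(P\|Q)\geq0$. Translating $P$ on either side by an element of $G$ does not change its entropy.

Suppose that $w$ is a $G$-valued random variable on a finite probability space. Let $P$ be its conditional distribution with respect to a partition, and $P^{+}$ its conditional distribution with respect to a coarser partition. On each cell of the coarser partition $P^{+}$ is the average of $P$, so
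\begin{equation}\label{eq-increment}
\mathbb{E}\,D(P\|P^{+})=\mathbb{E}\Ent(P^{+})-\mathbb{E}\Ent(P).
\end{equation}

\begin{lemma}\label{lm-support}
For any probability measures $P,Q,U$ on $G$,
\[
P(G\setminus\supp Q)\leq D(P\|U)+D(Q\|U).
\]
\end{lemma}

\begin{proof}
Let $N=(P+Q)/2$. The right side equals $D(P\|N)+D(Q\|N)+2D(N\|U)$, so it is at least
\[
\sum_t\left(P(t)\log\frac{2P(t)}{P(t)+Q(t)}+Q(t)\log\frac{2Q(t)}{P(t)+Q(t)}\right).
\]
Each summand is non-negative by the convexity of $z\log z$, and it equals $P(t)$ when $Q(t)=0$.
\end{proof}

\subsection{A simple loop in the kernel}

\begin{proposition}\label{pr-loop}
If $n\geq2\lfloor4\ell\rfloor+2$, then every vector of length $n$ is equivalent to one in which $a_i=1$ for some $i$.
\end{proposition}

\begin{proof}
Suppose that $\Omega$ is an orbit in which no vector has an entry $a_i=1$. Let $X$ be uniformly distributed on $\Omega$.

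\medskip
\noindent\textbf{Step 1. The entropy of a block.} For an interval $I$, let $\mathcal{F}_I$ be the partition of $\Omega$ into $M_I$-orbits. Conditionally on $\mathcal{F}_I$, the handles outside $I$ are constant and $X_I$ is uniform on an orbit of $M_{|I|}$. Thus Lemma \ref{lm-law} applies conditionally to the block $X_I$, and each $a_i$ with $i\in I$ has conditional distribution $\mu_{X_I}$. By the first part of that lemma,
\[
h_s=\mathbb{E}\Ent(\mu_{X_I}),\qquad s=|I|,
\]
depends only on $s$. Also $0\leq h_s\leq\ell$. We shall prove that
\begin{equation}\label{eq-growth}
h_{s+1}-h_s\geq\tfrac14\qquad\text{for }1\leq s\leq n/2 .
\end{equation}
Since $k=\lfloor4\ell\rfloor+1$ is at most $n/2$, this gives $h_{k+1}\geq k/4>\ell$, a contradiction.

Fix $s\leq n/2$ and put $\Delta=h_{s+1}-h_s$. Consider the intervals
\[
L=[1,s],\quad R=[s+1,2s],\quad L^{+}=[1,s+1],\quad R^{+}=[s,2s].
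\]
Let $\mu,\nu,\mu^{+},\nu^{+}$ be the random measures $\mu_{X_I}$ for $I=L,R,L^{+},R^{+}$ respectively, and set
\[
x=a_s,\qquad y=a_{s+1}.
\]

\medskip
\noindent\textbf{Step 2. Near invariance.} Conditionally on $\mathcal{F}_L$, the element $y$ is constant and $x$ has distribution $\mu$. So $xy$ and $y^{-1}xy$ have conditional distributions $\mu y$ and $y^{-1}\mu y$, each with the same entropy as $\mu$. Conditionally on the coarser partition $\mathcal{F}_{L^{+}}$, both elements have distribution $\mu^{+}$, by Lemma \ref{lm-law}. Equation (\ref{eq-increment}) gives
\[
\mathbb{E}\,D(\mu y\,\|\,\mu^{+})=\mathbb{E}\,D(y^{-1}\mu y\,\|\,\mu^{+})=\Delta .
\]
Computing the probability conditionally on $\mathcal{F}_L$ and then using Lemma \ref{lm-support}, we obtain
\begin{equation}\label{eq-left}
\mathbb{P}\big(y^{-1}x\notin\supp\mu\big)
=\mathbb{E}\,(y^{-1}\mu y)\big(G\setminus\supp(\mu y)\big)\leq2\Delta .
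\end{equation}

Similarly, conditionally on $\mathcal{F}_R$ the element $x$ is constant, and $y$ and $xy$ have distributions $\nu$ and $x\nu$. Conditionally on $\mathcal{F}_{R^{+}}$ both have distribution $\nu^{+}$. Hence
\[
\mathbb{E}\,D(\nu\,\|\,\nu^{+})=\mathbb{E}\,D(x\nu\,\|\,\nu^{+})=\Delta,
\]
and
\begin{equation}\label{eq-right}
\mathbb{P}\big(x^{-1}y\notin\supp\nu\big)
=\mathbb{E}\,\nu\big(G\setminus\supp(x\nu)\big)\leq2\Delta .
\end{equation}

\medskip
\noindent\textbf{Step 3. The two events cover the orbit.} Suppose that for some $X\in\Omega$ the element $z=y^{-1}x$ satisfies both $z\in\supp\mu$ and $z^{-1}\in\supp\nu$. Then an element of $M_L$ changes $a_s$ to $z$, and an element of $M_R$ changes $a_{s+1}$ to $z^{-1}$. These act on disjoint blocks, so we may apply both. Applying $\mathfrak{Z}$ to the handles $s$ and $s+1$ now yields a vector in $\Omega$ with $a_s=1$, contrary to assumption.

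At least one of the events in (\ref{eq-left}) and (\ref{eq-right}) therefore occurs at every point of $\Omega$. Thus $1\leq4\Delta$, which is (\ref{eq-growth}).
\end{proof}

\subsection{Trivial handles}

\begin{definition}
Let $\kappa(G)$ be the least $n\geq1$ such that every vector of length $n$ with entries in $G$ is equivalent to one having a handle $(1,1)$.
\end{definition}

\begin{theorem}\label{th-handle}
For every finite group $G$ we have $\kappa(G)\leq9\log_2|G|+2$.
\end{theorem}

\begin{proof}
Let $t=\lfloor\ell\rfloor+1$ and $n=2\lfloor4\ell\rfloor+2+\lfloor\ell\rfloor$, so that $n\leq9\ell+2$. Given a vector of length $n$, use Proposition \ref{pr-loop} to produce a handle $(1,b)$, and move it to the left end with $\mathfrak{S}^{-1}$. Repeat with the block of handles to its right. There is room to do this $t$ times, after which the vector begins
\[
(1,b_1,1,b_2,\ldots,1,b_t).
\]
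On these handles $\mathfrak{S}$ acts as a transposition, and $\mathfrak{Z}$ acts by
\[
(1,b,1,d)\mapsto(1,b,1,db^{-1}).
\]
So we may multiply $b_j$ on the right by $b_i^{-1}$, for any $i\neq j$, without altering the other entries. As $G$ is finite, we may therefore multiply $b_j$ by any element of $\langle b_1,\ldots,b_{j-1}\rangle$. Since $2^t>|G|$, the chain
\[
1\leq\langle b_1\rangle\leq\langle b_1,b_2\rangle\leq\cdots\leq\langle b_1,\ldots,b_t\rangle
\]
is not strictly increasing. Thus some $b_j$ lies in $\langle b_1,\ldots,b_{j-1}\rangle$ and can be changed to $1$.
\end{proof}

Moving a trivial handle to the left and repeating, we get the following.

\begin{corollary}\label{cor-many}
A vector of length at least $\kappa(G)+t-1$ is equivalent to one whose first $t$ handles are $(1,1)$.
\end{corollary}

For solvable groups one can do better by iterating the normal form for cyclic groups.

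\begin{proposition}\label{pr-extension}
If $N$ is normal in $G$, then $\kappa(G)\leq\kappa(G/N)+\kappa(N)-1$. If $G$ has a subnormal series with $k$ factors, all cyclic, then $\kappa(G)\leq k+1$.
\end{proposition}

\begin{proof}
By Corollary \ref{cor-many} applied to $G/N$, a vector of length $\kappa(G/N)+\kappa(N)-1$ is equivalent to one whose first $\kappa(N)$ handles have entries in $N$. A trivial handle can then be produced within this block.

It remains to check that $\kappa(\mathbb{Z}/m)\leq2$. A vector of length $2$ over $\mathbb{Z}/m$ is a multiple of the reduction of a primitive vector in $\mathbb{Z}^4$. The group $M_2$ acts through $\mathrm{Sp}_4(\mathbb{Z})$, which is transitive on primitive vectors. So the vector is equivalent to one of the form $(a,0,0,0)$.
\end{proof}

\section{The stable range}\label{Sec-Stable}

We now return to covers with arbitrary branching. Write $\kappa=\kappa(G)$.

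\subsection{Removing a handle}

A \emph{trivial handle} of a $G$-cover $S\rightarrow T$ is a one-holed torus $U\subset T^{o}$ over which the cover is trivial. By the definition of $\kappa$, every subsurface of $T^{o}$ homeomorphic to $\Sigma_\kappa$ contains a trivial handle.

Replacing $U$ by a disc, and each of its lifts by a disc, gives a $G$-cover $S_U$ of the same branch type whose stabilization is $S$. Its class depends only on the isotopy class of $U$. If $U$ and $U'$ are disjoint trivial handles, then
\begin{equation}\label{eq-disjoint}
S_U\ \text{is equivalent to}\ S_{U'},
\end{equation}
because both are stabilizations of the cover obtained by removing $U$ and $U'$ together.

\begin{lemma}\label{lm-graph}
Let $\mathcal{G}$ be the graph whose vertices are the isotopy classes of subsurfaces of $T^{o}$ homeomorphic to $\Sigma_\kappa$, two being adjacent if they have disjoint representatives. If $\rho\geq2\kappa+1$, then $\mathcal{G}$ is connected.
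\end{lemma}

\begin{proof}
We use the method of \cite{P1}. By the classification of surfaces, the pure mapping class group of $T^{o}$ is transitive on the vertices. Arrange the handles of $T^{o}$ in a row, with the punctures after the last one. The group is generated by Dehn twists about curves each of which lies in two consecutive handles, or in the last handle together with the punctures \cite[Section 4.4]{FM}.

Let $V_0$ consist of the first $\kappa$ handles and $W\supset V_0$ of the first $\kappa+1$. Every generator $\tau$ is supported in $W$ or in the complement of $V_0$. Since $\rho\geq2\kappa+1$, there is a vertex $V_1$ disjoint from $W$. Hence either $\tau V_0=V_0$, or $V_0$ and $\tau V_0$ are both adjacent to $V_1$. Every generator thus preserves the component of $V_0$, and by transitivity this component is all of $\mathcal{G}$.
\end{proof}

\begin{theorem}\label{th-cancel}
For every branch type $\mathcal{C}$, the map $\mathrm{st}:\mathcal{E}_\rho(G,\mathcal{C})\rightarrow\mathcal{E}_{\rho+1}(G,\mathcal{C})$ is surjective if $\rho\geq\kappa(G)-1$ and bijective if $\rho\geq2\kappa(G)$.
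\end{theorem}

\begin{proof}
A cover whose quotient has genus at least $\kappa$ has a trivial handle, which gives surjectivity.

For injectivity, let $S\rightarrow T$ have quotient genus $\rho+1\geq2\kappa+1$. Every preimage of its class has the form $S_U$, so we must compare $S_U$ and $S_{U'}$ for two arbitrary trivial handles $U,U'$. Choose vertices $V$ and $V'$ of $\mathcal{G}$ disjoint from $U$ and $U'$ respectively. By Lemma \ref{lm-graph} they are joined by a path $V=V_1,\ldots,V_m=V'$. Choose a trivial handle $U_i$ inside each $V_i$. Consecutive members of the sequence
\[
U,\ U_1,\ \ldots,\ U_m,\ U'
\]
are disjoint up to isotopy. Repeated use of (\ref{eq-disjoint}) shows that $S_U$ and $S_{U'}$ are equivalent.
\end{proof}

\subsection{The classification}

\begin{theorem}\label{th-main}
Let $G$ be a finite group and $\mathcal{C}$ an admissible branch type. Suppose that $\rho\geq18\log_2|G|+4$, or more generally that $\rho\geq2\kappa(G)$.
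\begin{enumerate}
\item Two $G$-covers with quotient genus $\rho$ and branch type $\mathcal{C}$ are equivalent if they become equivalent after any number of stabilizations.
\item There are exactly $|H_2(G)_{\mathcal{C}}|$ equivalence classes of such covers.
\item The class $\eta_*[T]$ is a complete invariant of free actions with quotient genus $\rho$, and it takes every value in $H_2(G;\mathbb{Z})$. Consequently, for $\sigma=1+|G|(\rho-1)$, the conjugacy classes of freely acting subgroups of $\mathcal{M}_\sigma$ isomorphic to $G$ are in bijection with the $\aut(G)$-orbits on $H_2(G;\mathbb{Z})$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Theorem \ref{th-handle} we have $2\kappa(G)\leq18\ell+4$. By Theorem \ref{th-cancel}, iterated stabilization is a bijection $\mathcal{E}_\rho(G,\mathcal{C})\rightarrow\mathcal{E}_{\rho'}(G,\mathcal{C})$ for every $\rho'\geq\rho$. This is the first statement. The others follow on taking $\rho'$ large enough for Theorem \ref{th-known}, since $\eta_*[T]$ is unchanged by stabilization and is $\aut(G)$-equivariant.
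\end{proof}

\section{Examples and applications}\label{Sec-Examples}

We first check that the logarithm cannot be improved, then give some numerical cases, and finally turn to the applications mentioned in the introduction.

\begin{example}\label{ex-sharp}
Let $G=\mathbb{F}_2^{\,n}$, written additively, with basis $e_1,\ldots,e_n$. Consider the free action with $\rho=n$ and generating vector $(e_1,0,e_2,0,\ldots,e_n,0)$. It is one of the normal forms of \cite[Section 3.1]{BW}. The image of $H^1(G;\mathbb{F}_2)$ in $H^1(T;\mathbb{F}_2)$ has dimension $n$ and is isotropic for the cup product. Both properties would survive the removal of a trivial handle, but a surface of genus $n-1$ has no isotropic subspace of dimension $n$.

So this action is not a stabilization, and the stable range does not begin before $\rho=n=\log_2|G|$. Together with Proposition \ref{pr-extension} this shows that $\kappa(G)=\log_2|G|+1$. Thus, among all groups of order at most $N$, the latest onset of stability lies between $\lfloor\log_2N\rfloor$ and $18\log_2N+4$.
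\end{example}

\begin{example}
Theorem \ref{th-main} and the known Schur multipliers give the following numbers of conjugacy classes of freely acting subgroups.
\[
\begin{tabular}{|c|c|c|c|}\hline
$G$ & $H_2(G;\mathbb{Z})$ & range & classes\\\hline
$\mathrm{PSL}_2(p)$, $p\geq5$ prime & $\mathbb{Z}/2$ & $\rho\geq54\log_2p$ & $2$\\\hline
$A_n$, $n\geq8$ & $\mathbb{Z}/2$ & $\rho\geq18\log_2n!$ & $2$\\\hline
the Monster & $0$ & $\rho\geq3228$ & $1$\\\hline
\end{tabular}
\]
A range linear in $|G|$ would begin beyond $10^{53}$ in the last row. If $G$ has a subnormal series with $k$ cyclic factors, Proposition \ref{pr-extension} gives the range $\rho\geq2k+2$. For instance, $\rho\geq8$ suffices for the upper triangular subgroup of $\mathrm{GL}_2(p)$, for every prime $p$.
\end{example}

\begin{example}
If $\rho\geq18\log_2|G|+4$, then a free action extends to a free action on a handlebody if and only if $\eta_*[T]=0$. The condition is clearly necessary. Conversely, $G$ has a generating set $g_1,\ldots,g_\rho$, since $\rho\geq\ell$. The action with vector $(g_1,1,\ldots,g_\rho,1)$ extends over a handlebody, and by Theorem \ref{th-main} it is the only action with invariant $0$.
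\end{example}

\begin{example}
Let $f(\rho)$ be the least order of a finite quotient of the closed surface group of genus $\rho\geq2$ whose kernel contains no essential simple loop. Livingston \cite{Li2} posed the problem of finding $f(\rho)$, and proved that $f(2)=32$ and $f(\rho)\leq\rho^{2\rho+1}$. If $|G|\leq2^{(\rho-2)/8}$, then $\rho\geq2\lfloor4\ell\rfloor+2$, and Proposition \ref{pr-loop} puts a nonseparating simple loop in the kernel of every homomorphism to $G$. Hence
\[
2^{(\rho-2)/8}<f(\rho)\leq\rho^{2\rho+1},
\]
which determines $\log f(\rho)$ up to a factor of order $\log\rho$. If only nonseparating loops are to be avoided, the lower bound still holds and the quotient $H_1(T;\mathbb{F}_2)$ gives the upper bound $4^{\rho}$. The least order in that problem is therefore $2^{\Theta(\rho)}$.
\end{example}

\begin{example}
Looijenga \cite{Lo} proves the following. If a $G$-cover is trivial over a subsurface of $T$ of genus two with connected boundary, then the image of the centralizer of $G$ in $\mathrm{Diff}^{+}(S)$ has finite index in the centralizer of $G$ in $\mathrm{Sp}(H_1(S;\mathbb{Z}))$. By Theorem \ref{th-handle} and Corollary \ref{cor-many}, the hypothesis holds for \emph{every} $G$-cover, branched or not, with
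\[
\rho\geq9\log_2|G|+3 .
\]
For comparison, Landesman, Litt and Sawin \cite{LLS} determine the identity component of the Zariski closure of this image when $\rho$ is large compared with the degrees of the irreducible characters of $G$. For $\mathrm{PSL}_2(p)$ their condition requires $\rho$ to be at least of order $p$, whereas we obtain arithmeticity as soon as $\rho\geq27\log_2p$.
\end{example}

\end{document}
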